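\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,enumerate,titlesec,hyperref}

\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\large\bfseries}
\titleformat*{\paragraph}{\bfseries}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\title{A Short Proof of the Verification Bottleneck Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the peer-review model of \citet{Achim2026}, cheaper research production eventually weakly lowers reviewer capacity and verified knowledge when quality is private, and weakly raises both when quality is observed. This paper gives a short, self-contained proof of that theorem for any finite number of types. The downward incentive constraints are replaced by bounds that do not depend on technology. Two elementary adjustments then show that a menu using the least reviewer time satisfies the original constraints. The greatest equilibrium is found by a single maximization. The argument uses no multipliers, and it also yields the strict version of the theorem.
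\end{abstract}

\section{Introduction}

An editor who cannot observe the quality of research can screen authors by asking more of those who want a more valuable review. This works only while the extra work is costly. \citet{Achim2026} studies what happens as that cost disappears, in a model where reviewers volunteer time according to the knowledge it helps to establish. The main result, Theorem~5 of that paper, is a \emph{verification bottleneck}: past some level of production technology, further progress weakly reduces both reviewer capacity and verified knowledge.

The difficulty is that progress moves the editor's constraints in opposite directions. It tightens the upward constraints, which keep weak researchers from imitating strong ones, and it loosens the downward constraints. The original proof shows that downward constraints between distinct bundles are eventually slack. It verifies a constraint qualification, sums Kuhn--Tucker conditions over pooled types, and passes to a limit along a sequence of optimal menus. This gives a comparison between nearby technologies, which a semicontinuity argument makes global. A crossing argument for a possibly discontinuous supply residual then carries the comparison to equilibrium.

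I give a proof that needs none of these steps. It rests on two observations.

First, the downward constraints can be replaced by constraints in which technology does not appear. I require only that, ignoring drafting costs, no type gains more than a small fixed amount $\delta$ by taking the bundle just below her own. A menu that is incentive compatible at a later technology then satisfies the relaxed constraints at every earlier one in the relevant range. If a relaxed menu violates a true downward constraint, reviewer time can be saved by changing the bundle of one type or the review depths of two. A relaxed menu that uses the least time is therefore incentive compatible. Pooling needs no separate treatment, because the new constraints are slack between types who share a bundle.

Second, the greatest equilibrium maximizes verified knowledge among the feasible menus that produce enough knowledge to attract the reviewer time they use. Equilibria can thus be compared by comparing menus, without studying the editor's value as a function of capacity.

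The same construction gives the fixed-capacity comparison and the strict bottleneck under separability, which are Theorems~2 and~6 of \citet{Achim2026}. No result of that paper is assumed.

\paragraph{Related literature.}
The model and the theorems are due to \citet{Achim2026}, whose proof is the only earlier one I know. Several of its devices reappear here: a small pooled menu as a lower bound, the null bundle as a substitute for escaping bundles, imitation as a way to pass lower bounds between types, and the ordering of marginal products along a chain of types. That paper also uses load minimization, a departure of the top type from a pool, and a uniform increase in verification success to study the separable case. What I add is the relaxation with tolerance $\delta$, the direct proof that it is exact, and the reduction of equilibrium to one maximization.

Keeping one direction of incentive constraints and recovering the other at the optimum is a familiar method. \citet{Hellwig2007} applies it, together with a monotonicity constraint, to optimal taxation, and \citet{Yang2021} proves a downward sufficiency theorem for screening with transfers. Here the other direction is weakened but kept, for a reason explained in Section~\ref{sec:relax}. The description of the greatest equilibrium adapts the formula for the greatest fixed point in \citet{Tarski1955}, used for comparative statics by \citet{MilgromRoberts1994}. Lemma~\ref{lem:sc} is the standard consequence of the Spence--Mirrlees condition \citep{MilgromShannon1994,EdlinShannon1998}; I include its proof.

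\section{Model}\label{sec:model}

This section restates the model of \citet{Achim2026}. The assumptions keep their original numbers, and each lists only the properties that the proofs use.

\subsection{Environment}

\paragraph{Researchers and bundles.}
Types $i=1,\dots,M$ are ordered by quality and have masses $f_i>0$ summing to one. A bundle $z=(x,r)\in\mathbb R_+^2$ specifies research scope $x$ and review depth $r$. It is \emph{positive} if $x,r>0$. Given to type $i$, it produces verified value $v^i(z)$ and uses reviewer time, or load, $\ell^i(z)$. At production technology $\tau$ the researcher pays a drafting cost $c^i(x;\tau)$ and obtains
\[
u^i(z;\tau)=v^i(z)-c^i(x;\tau).
\]
The functions $v^i$, $\ell^i$ and $c^i(\cdot;\tau)$ are continuously differentiable. Subscripts $x$ and $r$ denote partial derivatives.

\begin{assumption}[Verified Value]\label{ass:v}
Each $v^i$ is bounded, vanishes on both axes, and has $v^i_x,v^i_r>0$ at positive bundles.
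\end{assumption}

\begin{assumption}[Verification Load]\label{ass:ell}
Each $\ell^i$ vanishes on both axes and has $\ell^i_r>0$ at positive bundles. For all $\varepsilon,B>0$, the set $\{z:v^i(z)\geq\varepsilon,\ \ell^i(z)\leq B\}$ is bounded.
\end{assumption}

\begin{assumption}[Drafting Cost]\label{ass:c}
Costs satisfy $c^i(0;\tau)=0$ and $c^i_x\geq0$. The marginal cost $c^i_x$ is strictly decreasing in $\tau$ for $x>0$, and tends to zero uniformly on bounded sets of scopes as $\tau\to\infty$.
\end{assumption}

\begin{assumption}[Utility]\label{ass:u}
For every $\tau$, we have $\lim_{x\downarrow0}u^i_x>0$ when $r>0$, and $u^i_x/u^i_r$ is strictly increasing in $i$ at each positive bundle.
\end{assumption}

Letting $\tau\to\infty$ in Assumption~\ref{ass:u} shows that, at each positive bundle,
\begin{equation}\label{eq:limit-sc}
v^i_x/v^i_r\leq v^{i+1}_x/v^{i+1}_r .
\end{equation}

\paragraph{Productivity of verification.}
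At positive bundles, define
\[
q^i=\frac{v^i_r}{\ell^i_r}>0,
\qquad
D^i=\ell^i_x-\ell^i_r\,\frac{v^i_x}{v^i_r}.
\]
The first is the marginal product of reviewer time. The second is the derivative of load with respect to scope along a level curve of $v^i$.

\begin{assumption}[Verification Productivity]\label{ass:q}
At each positive bundle, $q^i$ is strictly increasing in $i$. If $z,z'$ are positive, $x<x'$, $v^i(z)=v^i(z')$ and $D^i(z')\leq0$, then $q^i(z)<q^i(z')$.\footnote{\citet{Achim2026} displays the condition $D^i\leq0$ as $v_r/\ell_r\leq v_x/\ell_x$, which is equivalent when $\ell_x>0$. The form used here is the one described in the text of that paper, verified in its Proposition~1, and applied in the proof of its Lemma~2.}
\end{assumption}

\paragraph{Reviewers.}
Reviewers who expect impact $I$ per unit of time choose capacity $T\geq0$ to maximize $\phi IT-C(T;\tau)$, where $\phi>0$.

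\begin{assumption}[Review Cost]\label{ass:C}
The marginal cost $C_T$ does not depend on $\tau$. It is continuous, strictly increasing and unbounded, with $C_T(0)=0$.
\end{assumption}

\subsection{Equilibrium concept}

A menu $\varrho=(z_i)_{i=1}^M$ has aggregate value and load
\[
V(\varrho)=\sum_i f_iv^i(z_i),\qquad L(\varrho)=\sum_i f_i\ell^i(z_i).
\]
It satisfies \emph{participation} at $\tau$ if $u^i(z_i;\tau)\geq0$ for all $i$. It is \emph{incentive compatible} at $\tau$ if $u^i(z_i;\tau)\geq u^i(z_j;\tau)$ for all $i,j$. A \emph{feasible} menu satisfies both conditions under private information, and participation alone under full information.

An equilibrium consists of a capacity $T>0$ and a menu $\varrho$. The menu maximizes $V$ among feasible menus with $L\leq T$, and $T$ is optimal for reviewers at the impact $I=V(\varrho)/T$. Since $C$ is convex, the second requirement is $C_T(T)=\phi I$, or
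\begin{equation}\label{eq:supply}
V(\varrho)=G(T),\qquad\text{where }G(T):=\frac{TC_T(T)}{\phi}.
\end{equation}
By Assumption~\ref{ass:C}, $G$ is an increasing bijection of $\mathbb R_+$, and $G(T)=o(T)$ as $T\downarrow0$.

Write $\overline T(\tau)$ for the greatest equilibrium capacity under private information and $\overline V^{PR}(\tau)$ for the associated verified knowledge. The full-information counterparts are $\overline T^{FI}(\tau)$ and $\overline V^{FI}(\tau)$. Proposition~\ref{prop:eq} shows that all four exist.

\section{Screening at an Earlier Technology}\label{sec:relax}

The central step is to show that whatever the editor achieves at a later technology, she can achieve at an earlier one with no more reviewer time. Information is private throughout this section.

\begin{proposition}[Matching a later menu]\label{prop:match}
Under Assumptions~\ref{ass:v}--\ref{ass:q}, for all $V_0,B>0$ there is a finite $\bar\tau$ with the following property. If $\tau_2>\tau_1>\bar\tau$ and $\varrho^0$ is incentive compatible at $\tau_2$, with $V(\varrho^0)\geq V_0$ and $L(\varrho^0)\leq B$, then some menu $\varrho$ that is feasible at $\tau_1$ has
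\[
V(\varrho)=V(\varrho^0),\qquad L(\varrho)\leq L(\varrho^0).
\]
\end{proposition}

The proof is in the appendix on page~\pageref{proof:match}. Call the pair of types $(i,i+1)$ \emph{link} $i$, for $1\leq i<M$, and let
\[
e_i=v^{i+1}(z_i)-v^{i+1}(z_{i+1})
\]
be the higher type's gain from imitating the lower one, before drafting costs. For a small $\delta>0$, let $\mathcal R$ be the set of menus with $V(\varrho)=V(\varrho^0)$ and $L(\varrho)\leq L(\varrho^0)$ that satisfy, on every link,
\begin{align}
x_i&\leq x_{i+1},\tag{O$_i$}\\
u^i(z_i;\tau_1)&\geq u^i(z_{i+1};\tau_1),\tag{U$_i$}\\
e_i&\leq\delta.\tag{E$_i$}
\end{align}
The later menu $\varrho^0$ belongs to $\mathcal R$, and the required menu is any one that minimizes load on $\mathcal R$.

To see why, suppose a downward constraint fails at a minimizer. Single crossing makes the upward constraint on that link slack. By (E$_i$), the two bundles lie almost on one level curve of the higher type's value. Assumption~\ref{ass:q} then leaves two possibilities. Either the editor can save time by reducing the higher type's scope along her level curve, or reviewer time is more productive at the higher type. The first contradicts minimality. If the second holds along a run of links, the editor can save time by moving review from the bottom of the run to the top.

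The tolerance $\delta$ is small but positive. Dropping (E$_i$) would allow the two bundles to lie on distant level curves, about which Assumption~\ref{ass:q} says nothing. Setting $\delta=0$ would make (E$_i$) bind between pooled types, who could then no longer be moved one at a time.

\section{Equilibrium and the Bottleneck}\label{sec:bottleneck}

\subsection{The greatest equilibrium}

Call a menu \emph{sustainable} if $G(L(\varrho))\leq V(\varrho)$. By~\eqref{eq:supply}, such a menu produces enough knowledge to attract the reviewer time it uses. Sustainability does not depend on $\tau$, and it implies
\begin{equation}\label{eq:B}
L(\varrho)\leq \bar B:=G^{-1}\bigl(\max\nolimits_i\sup v^i\bigr).
\end{equation}

\begin{proposition}[Equilibrium as a maximum]\label{prop:eq}
Under Assumptions~\ref{ass:v}--\ref{ass:C}, fix any $\tau$ and either information regime. Then $V$ attains a positive maximum $W$ over the feasible sustainable menus. The greatest equilibrium exists, with verified knowledge $W$ and capacity $G^{-1}(W)$.
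\end{proposition}

The proof is in the appendix on page~\pageref{proof:eq}. Every equilibrium menu is sustainable. Conversely, the editor cannot improve on the best sustainable menu at the capacity it attracts, since any improvement would itself be sustainable.

\subsection{The bottleneck theorem}

\begin{theorem}[Verification bottleneck; \citealp{Achim2026}, Theorem~5]\label{thm:main}
Under Assumptions~\ref{ass:v}--\ref{ass:C}, there is a finite $\bar\tau$ such that
\[
\overline T(\tau_2)\leq\overline T(\tau_1)
\quad\text{and}\quad
\overline V^{PR}(\tau_2)\leq\overline V^{PR}(\tau_1)
\qquad\text{whenever }\tau_2>\tau_1>\bar\tau.
\]
The full-information outcomes $\overline T^{FI}$ and $\overline V^{FI}$ are nondecreasing in $\tau$ at all technologies.
\end{theorem}

The proof is in the appendix on page~\pageref{proof:main}. Matching the later equilibrium menu by Proposition~\ref{prop:match} preserves sustainability, so Proposition~\ref{prop:eq} ranks the equilibria. The same matching applies at fixed capacity. Let $V^*(T,\tau)$ be the greatest value of a feasible menu with $L\leq T$ under private information.

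\begin{corollary}[Fixed capacity]\label{cor:fixed}
Under Assumptions~\ref{ass:v}--\ref{ass:C}, for any $0<T_-\leq T_+<\infty$ there is a finite $\bar\tau$ such that $V^*(T,\tau_2)\leq V^*(T,\tau_1)$ for all $T\in[T_-,T_+]$ and $\tau_2>\tau_1>\bar\tau$.
\end{corollary}

\subsection{Strict decline under separability}

Verified value is \emph{separable} if $v^i=a_iy$ for constants $a_i>0$ and a common function $y(x,r)$.

\begin{theorem}[Strict bottleneck]\label{thm:strict}
Suppose Assumptions~\ref{ass:v}--\ref{ass:C} hold, $M\geq2$, verified value is separable, and $D^1>D^M$ at every positive bundle. Then, for a large enough $\bar\tau$, the private-information inequalities in Theorem~\ref{thm:main} and Corollary~\ref{cor:fixed} are strict.
\end{theorem}

The proof is in the appendix on page~\pageref{proof:strict}. Theorem~6 of \citet{Achim2026} assumes $\ell_{r\theta}<0$ and $\ell_{x\theta}/\ell_{r\theta}>y_x/y_r$, where $\theta$ is quality. These conditions give $D_\theta=\ell_{x\theta}-\ell_{r\theta}y_x/y_r<0$, so that theorem is a special case.

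\section{Conclusion}

The verification bottleneck follows from a comparison of menus. Once the downward constraints are replaced by a fixed tolerance, an earlier technology leaves the editor every option that matters, and economizing on reviewer time restores incentive compatibility. Reviewer supply adds one inequality, which the comparison preserves. The argument does not describe the distortions in optimal menus; for those, the first-order analysis of \citet{Achim2026} remains the reference.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Supporting lemmas}

The first lemma confines all relevant menus to one compact set. Its hypothesis covers both incentive-compatible menus and relaxed ones. A \emph{square} is a set $[s,s']^2$ with $0<s<s'<\infty$.

\begin{lemma}[A common square]\label{lem:box}
For all $V_0,B>0$ there are a square $K$, a number $\eta>0$ and a technology $\tau_0$ such that the following holds for $\tau\geq\tau_0$. If a menu has $V\geq V_0$, $L\leq B$ and
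\begin{equation}\label{eq:near}
v^i(z_i)\geq u^i(z_j;\tau)-\eta\qquad\text{whenever }|i-j|=1,
\end{equation}
then all its bundles lie in $K$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, the set $\bigcup_i\{z:v^i(z)\geq\varepsilon,\ f_i\ell^i(z)\leq B\}$ is compact and misses the axes, by Assumptions~\ref{ass:v} and~\ref{ass:ell}. It therefore lies in a square $K(\varepsilon)$. Put
\[
\varepsilon_1=V_0,\qquad \varepsilon_{n+1}=\tfrac13\min_i\min_{K(\varepsilon_n)}v^i>0 .
\]
Let $K$ be a square containing $K(\varepsilon_1),\dots,K(\varepsilon_M)$, let $\eta=\min_{n\leq M}\varepsilon_n$, and choose $\tau_0$ so that every $c^i$ is at most $\eta$ on $K$ for $\tau\geq\tau_0$.

Some type has $v^j(z_j)\geq\varepsilon_1$. Whenever $v^j(z_j)\geq\varepsilon_n$ with $n\leq M$, we have $z_j\in K(\varepsilon_n)\subset K$. If also $n<M$, then~\eqref{eq:near} gives each neighbor $i$ of $j$ the bound $v^i(z_i)\geq3\varepsilon_{n+1}-2\eta\geq\varepsilon_{n+1}$. Every type is reached in at most $M-1$ such steps.
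\end{proof}

The second lemma collects the usual consequences of single crossing.

\begin{lemma}[Sorting]\label{lem:sc}
Fix $\tau$ and a square $K$ on which $u^i_x>0$ for all $i$. For menus with bundles in $K$:
\begin{enumerate}[(a)]
\item Incentive compatibility implies $x_1\leq\dots\leq x_M$.
\item If $x_i\leq x_{i+1}$ and type $i+1$ strictly prefers $z_i$ to $z_{i+1}$, then so does type $i$.
\item If $x_1\leq\dots\leq x_M$ and no type strictly prefers a neighbor's bundle to her own, the menu is incentive compatible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z,z'\in K$ with $x<x'$, and let $i<j$. I claim that $u^i(z')\geq u^i(z)$ implies $u^j(z')>u^j(z)$. This is clear if $r'\geq r$. Otherwise, since $u^i$ increases in both coordinates on $K$, type $i$'s indifference curve runs inside $K$ from $z$ to a point $(x'',r')$ with $x<x''\leq x'$. Along it,
\[
\frac{du^j}{dx}=u^j_r\Bigl(\frac{u^j_x}{u^j_r}-\frac{u^i_x}{u^i_r}\Bigr)>0,
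\]
so $u^j(z')\geq u^j(x'',r')>u^j(z)$.

The claim gives (a). Together with the fact that all types rank bundles of equal scope by depth, it gives (b). In (c), these two facts show that all types $i\leq k$ weakly prefer $z_k$ to $z_{k+1}$, while all types $i>k$ weakly prefer $z_{k+1}$ to $z_k$. Hence $u^i(z_k)$ is greatest at $k=i$.
\end{proof}

The third lemma fixes the tolerance. It extends Assumption~\ref{ass:q} to bundles on nearby level curves.

\begin{lemma}[Tolerance]\label{lem:tol}
For every square $K$ and all sufficiently small $\delta>0$, the following holds on each link $i$. If $z,z'\in K$ satisfy
\[
x\leq x',\qquad |v^{i+1}(z)-v^{i+1}(z')|\leq\delta,\qquad q^i(z)\geq q^{i+1}(z'),
\]
then $x<x'$ and $D^{i+1}(z')>0$.
\end{lemma}

\begin{proof}
The pairs in $K^2$ with $x\leq x'$, $q^i(z)\geq q^{i+1}(z')$ and $(x'-x)D^{i+1}(z')\leq0$ form a compact set. Suppose one of them had $v^{i+1}(z)=v^{i+1}(z')$. Then either $z=z'$, or $x<x'$ and $D^{i+1}(z')\leq0$. In both cases Assumption~\ref{ass:q} gives $q^{i+1}(z')\geq q^{i+1}(z)>q^i(z)$, a contradiction. So $|v^{i+1}(z)-v^{i+1}(z')|$ has a positive lower bound on this set. Take $\delta$ below these bounds for all $i$.
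\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:match}}]\phantomsection\label{proof:match}
Take $K,\eta,\tau_0$ from Lemma~\ref{lem:box}, and then $\delta\leq\eta$ from Lemma~\ref{lem:tol}. By Assumptions~\ref{ass:v} and~\ref{ass:c}, there is $\bar\tau\geq\tau_0$ such that, for all $i$ and all $\tau>\bar\tau$,
\begin{equation}\label{eq:threshold}
c^i\leq\delta,\qquad u^i>0,\qquad u^i_x>0\qquad\text{on }K.
\end{equation}
For a menu in $K$ with ordered scopes, and for $\tau>\bar\tau$, it follows that
\begin{equation}\label{eq:envy}
e_i\ \leq\ u^{i+1}(z_i;\tau)-u^{i+1}(z_{i+1};\tau)\ \leq\ e_i+\delta .
\end{equation}
Let $\tau_1,\tau_2,\varrho^0$ be as in the statement, and define $\mathcal R$ as in Section~\ref{sec:relax}.

\emph{Step 1: Find a least-load menu in $\mathcal R$.}
Being incentive compatible, $\varrho^0$ satisfies~\eqref{eq:near} at $\tau_2$. Its bundles thus lie in $K$, and Lemma~\ref{lem:sc}(a) gives (O$_i$). The cost difference $c^i(x_{i+1};\tau)-c^i(x_i;\tau)$ is then nonincreasing in $\tau$, so the upward constraint at $\tau_2$ implies (U$_i$). The downward constraint at $\tau_2$ and~\eqref{eq:envy} give $e_i\leq0$. Hence $\varrho^0\in\mathcal R$.

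Conditions (U$_i$) and (E$_i$) imply~\eqref{eq:near} at $\tau_1$, so the closed set $\mathcal R$ lies in $K^M$. Let $\varrho$ minimize $L$ on $\mathcal R$.

\emph{Step 2: Reduce feasibility to the absence of loose links.}
Call link $i$ \emph{loose} if (U$_i$) is slack and $e_i\geq-\delta$. If type $i+1$ strictly prefers $z_i$ to $z_{i+1}$ at $\tau_1$, then link $i$ is loose, by Lemma~\ref{lem:sc}(b) and~\eqref{eq:envy}. So on a link that is not loose, the downward constraint holds at $\tau_1$. On such a link~\eqref{eq:envy} also gives $e_i\leq0$, and (E$_i$) is slack.

If no link is loose, $\varrho$ is therefore incentive compatible at $\tau_1$ by Lemma~\ref{lem:sc}(c). It satisfies participation by~\eqref{eq:threshold}. It remains to rule out loose links.

\emph{Step 3: Show that $q^i(z_i)<q^{i+1}(z_{i+1})$ on a loose link $i$.}
Suppose not, and put $j=i+1$. Since $|e_i|\leq\delta$, Lemma~\ref{lem:tol} gives $x_i<x_j$ and $D^j(z_j)>0$. Move $z_j$ slightly toward smaller scope along its level curve of $v^j$. This leaves $V$ unchanged and strictly lowers $L$.

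Only links $i$ and $j$ are affected. On link $i$, the constraints (O$_i$) and (U$_i$) are slack, and $e_i$ does not change. On link $j$, if it exists, (O$_j$) is preserved because $x_j$ falls, and (U$_j$) because type $j$ keeps her value at a weakly lower cost. Finally, (E$_j$) is preserved because, along the curve,
\[
\frac{dv^{j+1}}{dx}=v^{j+1}_r\Bigl(\frac{v^{j+1}_x}{v^{j+1}_r}-\frac{v^j_x}{v^j_r}\Bigr)\geq0
\]
by~\eqref{eq:limit-sc}. The new menu lies in $\mathcal R$, contradicting minimality.

\emph{Step 4: Rule out loose links.}
If there is a loose link, take a maximal run $h,h+1,\dots,k-1$ of consecutive loose links. Step~3 gives $q^h(z_h)<q^k(z_k)$. For small $t>0$, lower $r_h$ so that $f_hv^h(z_h)$ falls by $t$, and raise $r_k$ so that $f_kv^k(z_k)$ rises by $t$. Then $V$ is unchanged, and $L$ changes by
\[
t\Bigl(\frac1{q^k(z_k)}-\frac1{q^h(z_h)}\Bigr)+o(t)<0 .
\]
Lowering $r_h$ can tighten only (U$_h$) and (E$_{h-1}$). Raising $r_k$ can tighten only (U$_{k-1}$) and (E$_k$). The two U-constraints are slack because their links are loose. The two E-constraints, where they exist, are slack by Step~2, because their links are not loose. The new menu again lies in $\mathcal R$, contradicting minimality.
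\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:eq}}]\phantomsection\label{proof:eq}
The same argument covers both information regimes.

\emph{Step 1: Find a feasible sustainable menu with positive value.}
Give every type the bundle $(x,1)$. By Assumption~\ref{ass:u}, there is $\alpha>0$ such that $v^i(x,1)\geq u^i((x,1);\tau)\geq\alpha x$ for all $i$ and all small $x$. The load is $O(x)$ because $\ell^i(0,1)=0$, so $G(L)=o(x)$. For all small $x>0$ this pooled menu is therefore feasible and sustainable, with positive value. It remains so at every higher $\tau$, since costs only fall.

\emph{Step 2: Show that the maximum is attained.}
Take a maximizing sequence of feasible sustainable menus $(z_i^n)_{i=1}^M$ along which each $v^i(z_i^n)$ converges. If the limit is positive, then $z_i^n$ is bounded by~\eqref{eq:B} and Assumption~\ref{ass:ell}, and we may assume it converges to some $z_i$. If the limit is zero, put $z_i=(0,0)$, and note that $0\leq u^i(z_i^n)\leq v^i(z_i^n)\to0$. In both cases,
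\[
v^i(z_i^n)\to v^i(z_i),\qquad u^i(z_i^n)\to u^i(z_i),\qquad \ell^i(z_i)\leq\liminf_n\ell^i(z_i^n).
\]
So $\varrho=(z_i)_{i=1}^M$ attains the supremum $W$, is sustainable, and satisfies participation. Under private information, incentive constraints against a limit bundle pass to the limit, and those against $(0,0)$ follow from participation.

\emph{Step 3: Identify the greatest equilibrium.}
Put $T=G^{-1}(W)>0$, so that $L(\varrho)\leq T$. A feasible menu with load at most $T$ and value above $W=G(T)$ would be sustainable, which is impossible. Thus $(T,\varrho)$ is an equilibrium. Any equilibrium $(T',\varrho')$ has $G(L(\varrho'))\leq G(T')=V(\varrho')$. Its menu is therefore sustainable, so $G(T')\leq W$ and $T'\leq T$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]\phantomsection\label{proof:main}
Fix a technology $\tau^\circ$, and let $V_0>0$ be the value of a pooled menu from Step~1 of the preceding proof at $\tau^\circ$. Then $\overline V^{PR}(\tau)\geq V_0$ for all $\tau\geq\tau^\circ$. Take $\bar\tau\geq\tau^\circ$ from Proposition~\ref{prop:match}, applied with this $V_0$ and the bound $\bar B$ in~\eqref{eq:B}.

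Let $\tau_2>\tau_1>\bar\tau$, and let $\varrho^0$ be a menu of the greatest equilibrium at $\tau_2$. Proposition~\ref{prop:match} gives a menu that is feasible at $\tau_1$, with the same value and no greater load. That menu is sustainable because $\varrho^0$ is. By Proposition~\ref{prop:eq}, $\overline V^{PR}(\tau_1)\geq\overline V^{PR}(\tau_2)$. Applying $G^{-1}$ gives $\overline T(\tau_1)\geq\overline T(\tau_2)$.

Under full information, feasibility is participation alone, and raising $\tau$ preserves it. The maximum in Proposition~\ref{prop:eq} is then taken over a growing set. Hence $\overline V^{FI}$ and $\overline T^{FI}=G^{-1}(\overline V^{FI})$ are nondecreasing.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:fixed}}]
The argument in Step~2 of the proof of Proposition~\ref{prop:eq}, with $L\leq T$ in place of sustainability, shows that $V^*(T,\tau)$ is attained. A small pooled menu with load at most $T_-$ gives $V_0>0$ such that $V^*(T,\tau)\geq V_0$ for all $T\geq T_-$ and $\tau\geq\tau^\circ$. Apply Proposition~\ref{prop:match}, with $B=T_+$, to an optimal menu at $(T,\tau_2)$.
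\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:strict}}]\phantomsection\label{proof:strict}
It suffices to strengthen the conclusion of Proposition~\ref{prop:match} to $V(\varrho)>V(\varrho^0)$ and $L(\varrho)\leq L(\varrho^0)$; the two preceding proofs then give strict inequalities. Raise $\bar\tau$ so that $(a_{i+1}/a_i)\,c^i\leq\delta$ on $K$ for all $i<M$ and $\tau>\bar\tau$.

\emph{Step 1: Show that $\varrho^0$ does not minimize load on $\mathcal R$.}
Suppose first that $\varrho^0$ has $x_i<x_{i+1}$ for some $i$. Marginal costs are strictly higher at $\tau_1$ than at $\tau_2$, so (U$_i$) is slack. The upward constraint at $\tau_2$ also gives
\[
-e_i=a_{i+1}\bigl[y(z_{i+1})-y(z_i)\bigr]\leq\frac{a_{i+1}}{a_i}\,c^i(x_{i+1};\tau_2)\leq\delta .
\]
Link $i$ is thus loose, and a minimizer has no loose link.

Otherwise all scopes are equal, and incentive compatibility forces a common bundle $z$. Either $D^1(z)>0$ or $D^M(z)<0$. Move $z_1$ slightly toward smaller scope in the first case, or $z_M$ toward larger scope in the second, holding $y$ fixed. This leaves $V$ and every $e_i$ unchanged, preserves every (O$_i$) and (U$_i$), and strictly lowers $L$.

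\emph{Step 2: Spend the time saved.}
By Step~1 and the proof of Proposition~\ref{prop:match}, a least-load menu $\varrho\in\mathcal R$ is feasible at $\tau_1$ and has $L(\varrho)<L(\varrho^0)$. Raise its review depths so that every $y(z_i)$ increases by the same small amount. Each type's payoff from every bundle in the menu rises equally, so feasibility is preserved. The value now exceeds $V(\varrho^0)$, and the load remains below $L(\varrho^0)$.
\end{proof}

\end{document}
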